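\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\EF}{E(f_{\mathrm{NOD}})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\bar\lambda}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Optimal mixed-level supersaturated designs\\ with arbitrary level sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known constructions of optimal mixed-level supersaturated designs (SSDs)
need special run sizes, special level sizes and suitable source designs.
We remove these restrictions. For every large run size $n$ and any level
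sizes that properly divide $n$, a design attaining the lower bound of
$\EF$ exists as soon as $n^{4/3}(\log n)^C$ of the factors have more than
two levels. It can be chosen without fully aliased columns, even for
exponentially many factors. The exponent $4/3$ is best possible: for every
large even $n$ there are parameters with $\lfloor n^{4/3}/10\rfloor$ such
factors for which the bound is not attained. We also obtain
$\chi^2$-optimal SSDs with any number of different level sizes. The main
tool is a construction of designs with exactly prescribed coincidence
numbers.
\end{abstract}

\section{Introduction}

A supersaturated design (SSD) has more main-effect parameters than its runs
can estimate, and is used to screen many factors of which few are expected
to be active. The two-level theory goes back to Booth and Cox (1962), Lin
(1993) and Wu (1993). For mixed levels, the usual criteria are $\EF$ [Fang,
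Lin and Liu (2003)] and $\chi^2$ [Yamada and Matsui (2002)]. Designs that
are optimal under these criteria were constructed by Fang et al.\ (2004),
Li, Liu and Zhang (2004), Liu and Lin (2009), Liu and Cai (2009) and Liu and
Liu (2011), among others; Georgiou (2014) gives a review. Sun, Lin and Liu
(2011, Theorems 3 and 5) used Kronecker sums to obtain optimal SSDs with two
or three different level sizes and no fully aliased columns. Their method
needs equidistant designs and difference matrices whose parameters satisfy
certain numerical relations.

This paper asks how many factors guarantee that the lower bound of $\EF$ is
attained when the experimenter, rather than the construction, chooses the
run size $n$, the level sizes and the number of factors of each size. The
answer, up to logarithmic factors, is $n^{4/3}$ factors with more than two
levels. Theorem~\ref{tmain} shows that this many suffice for every large
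$n$. Theorem~\ref{tlow} shows that this many can be needed. In particular,
no condition linear in $n$ is sufficient for all level sizes.

Section~\ref{s2} fixes the notation. Section~\ref{s3} presents the
constructions, and Section~\ref{s4} shows that the number of factors they
require is essentially best possible. Section~\ref{s5} compares the results
with earlier work and lists what remains open. The proofs are collected in
the Appendix.

\section{Preliminaries}\label{s2}

A \emph{level size} is a divisor $q$ of $n$ with $2\le q\le n/2$. An
$F(n,q_1\cdots q_m)$ is an $n\times m$ array whose $j$th column $f^j$
contains each of $q_j$ symbols $n/q_j$ times. Thus all designs are balanced.
We write $F(n,q_1^{m_1}\cdots q_l^{m_l})$ when the distinct level sizes are
$q_1<\cdots<q_l$ and $q_i$ occurs $m_i$ times. Two columns are \emph{fully
aliased} if they define the same partition of the runs. So a design without
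fully aliased columns has at most
\[
N_q=\frac{n!}{q!\,\{(n/q)!\}^q}
\]
columns with $q$ levels. For large $n$ we have $N_q\ge1.8^n$ for every level
size, because $N_2=\frac12\binom{n}{n/2}$ and $N_q\ge(q!)^{n/q-1}$.

For runs $x\ne y$, the \emph{coincidence number} $\lambda_{xy}$ counts the
columns in which $x$ and $y$ agree, and the \emph{weighted coincidence
number} $\omega_{xy}$ is the sum of the level sizes of these columns. Let
$\Lambda(F)=(\lambda_{xy})$, with zero diagonal. Every row of $\Lambda(F)$
sums to $(n-1)\bl$, where
\begin{equation}\label{mean}
\bl=\sum_{j=1}^m\frac{n/q_j-1}{n-1},\qquad\mbox{so that}\qquad
0\le\sum_{j=1}^m\frac1{q_j}-\bl\le\frac m{n-1}.
\end{equation}
The design is \emph{equidistant} if all $\lambda_{xy}$ are equal, and
\emph{nearly equidistant} if they differ by at most one.

If the level pair $(a,b)$ occurs $n_{ab}$ times in columns $f^i,f^j$, put
$f_{\mathrm{NOD}}(f^i,f^j)=\sum_{a,b}\{n_{ab}-n/(q_iq_j)\}^2$. The criteria
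to be minimized are
\[
\EF=\binom m2^{-1}\sum_{i<j}f_{\mathrm{NOD}}(f^i,f^j),\qquad
\chi^2=\frac1n\sum_{i<j}q_iq_jf_{\mathrm{NOD}}(f^i,f^j).
\]
They are increasing affine functions of $\sum\lambda_{xy}^2$ and
$\sum\omega_{xy}^2$, respectively, while $\sum\lambda_{xy}$ and
$\sum\omega_{xy}$ depend only on the parameters. This gives the standard
optimality conditions.

\begin{lema}\label{lopt}
{\rm(a) [Fang et al.\ (2004)]} A nearly equidistant design is
$\EF$-optimal. The resulting lower bound of $\EF$ is attained only by nearly
equidistant designs.

{\rm(b) [Li, Liu and Zhang (2004)]} Let $g$ be the greatest common divisor
of the level sizes. A design whose $\omega_{xy}$ all lie in a set of two
consecutive multiples of $g$ is $\chi^2$-optimal.
\end{lema}

For any level sizes there is a symmetric integer matrix with zero diagonal,
row sums $(n-1)\bl$ and off-diagonal entries differing by at most one.
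Indeed, we only need a regular graph on $n$ vertices of a given degree, and
when $n$ is odd this degree is even, since every $n/q_j$ is odd. So the
obstruction found in Section~\ref{s4} is not one of divisibility.

Throughout, $\ell=\log n$, and all results are for sufficiently large $n$.
The required size of $n$ does not depend on the level sizes, except in
Theorem~\ref{tlow}, where $p$ is fixed.

\section{Construction of optimal designs}\label{s3}

We first construct designs with prescribed coincidence numbers, using many
factors of comparable level sizes. We then arrange the remaining factors so
that none of their coincidence numbers is much above average. The first
construction can complete the second to an optimal design.

\subsection{Designs with prescribed coincidence numbers}

\begin{theo}\label{treal}
There is an absolute constant $C_0$ with the following property. Let
$q\ge3$ and $n\ell^{C_0}\le m\le n^4$. Let $q_1,\ldots,q_m$ be level sizes
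in $[q,2q)$, and let $q_{m+1},\ldots,q_{m+d}$ be arbitrary level sizes, where
$0\le d\le m^2/(nq\ell^{C_0})$. Define $\bl$ from all $m+d$ level sizes. If
$T$ is a symmetric integer matrix with zero diagonal and row sums $(n-1)\bl$,
and
\[
T_{xy}\ge\bl-\frac{m}{n\ell^{C_0}}\qquad(x\ne y),
\]
then there is an $F(n,q_1\cdots q_{m+d})$ without fully aliased columns such
that $\Lambda(F)=T$.

The same holds when $q=q_1=\cdots=q_m=2$ and $d=0$, provided that $m-T_{xy}$
is even for all $x\ne y$.
\end{theo}

The condition on $T$ is one-sided: individual entries may be far above
$\bl$. This is essential below. Taking $T$ as nearly constant as possible
gives the following consequence.

\begin{coro}\label{cnear}
Let $3n\ell^{C_0}\le m\le n^4$. Suppose that the $m$ level sizes all equal
$2$, or all lie in $[q,2q)$ for some $q\ge3$. Then there is a design without
fully aliased columns with $|\lambda_{xy}-\bl|\le3$ for all $x\ne y$. It can
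be taken equidistant if $\bl$ is an integer and, in the two-level case,
$m-\bl$ is even.
\end{coro}

\subsection{Designs with small maximum coincidence number}

A level size that occurs only a few times cannot be handled by
Corollary~\ref{cnear}. Choosing such columns at random can give coincidence
numbers about $n^{1/2}$ above average. Maximal arcs in finite planes do
better.

\begin{theo}\label{tarc}
For every $b>0$ there is a constant $C_1$ such that, for any $m\le n\ell^b$
level sizes, there is an $F(n,q_1\cdots q_m)$ without fully aliased columns
with
\[
\max_{x\ne y}\lambda_{xy}\le\bl+n^{1/3}\ell^{C_1}.
\]
\end{theo}

\subsection{$\EF$-optimal SSDs with arbitrary level sizes}

We now state the main result.

\begin{theo}\label{tmain}
There is an absolute constant $C$ with the following property. Let
$q_1<\cdots<q_l$ be any level sizes and let $m_i\le N_{q_i}/n^2$. Suppose
that
\[
\sum_{i:\,q_i\ge3}m_i\ge n^{4/3}\ell^C,
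\]
or, more generally, that for some $q\ge3$,
\begin{equation}\label{hyp}
\sum_{i:\,3\le q_i\le q}m_i\ge n\min\{q^{1/2},n^{1/3}\}\,\ell^C.
\end{equation}
Then there is a nearly equidistant, hence $\EF$-optimal,
$F(n,q_1^{m_1}\cdots q_l^{m_l})$ without fully aliased columns.
\end{theo}

There is no congruence condition, and some of the $m_i$ may be as small as
one. The upper bound on $m_i$ is used only to avoid full aliasing, and it is
within a factor $n^2$ of the necessary bound $m_i\le N_{q_i}$.

\begin{example}
Let $n$ be a large multiple of $30$ and let all $m_i\le1.7^n$. An
$\EF$-optimal $F(n,2^{m_1}6^{m_2}10^{m_3}15^{m_4}(n/2)^{m_5})$ without fully
aliased columns exists whenever $m_2+m_3+m_4\ge4n\ell^C$, and also whenever
$m_5\ge n^{4/3}\ell^C$.
\end{example}

\subsection{$\chi^2$-optimal SSDs with arbitrary level sizes}

\begin{theo}\label{tchi}
There is an absolute constant $C$ with the following property. Let
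$q_1<\cdots<q_l$ be level sizes with greatest common divisor $g$, and let
$m_i\le N_{q_i}/n^2$.

{\rm(a)} Suppose that $m_i\ge n\ell^C$ and that $n-1$ divides $m_i(q_i-1)$
for every $i$. If $q_1=2$, suppose also that $4$ divides $m_1n/(n-1)$. Then
there is an $F(n,q_1^{m_1}\cdots q_l^{m_l})$ without fully aliased columns
in which the columns of each level size form an equidistant design. It is
both $\EF$- and $\chi^2$-optimal.

{\rm(b)} Suppose that $m_i\ge n(q_l/g)\ell^C$ for every $i$. If $q_1=2$,
suppose also that $m_1$ is even and that some other $q_i$ is not divisible
by $4$. Then there is an $F(n,q_1^{m_1}\cdots q_l^{m_l})$ without fully
aliased columns that satisfies Lemma~\ref{lopt}(b), and so is
$\chi^2$-optimal.
\end{theo}

The divisibility conditions in (a) are necessary for the columns of each
level size to be equidistant.

\section{Sharpness of the number of factors}\label{s4}

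A small group of factors can force some coincidence number to be far above
its average. The other factors must then raise all the remaining coincidence
numbers to that height, and factors with many levels do this slowly.

\begin{theo}\label{tlow}
Fix $p\ge2$ and let $n$ be a large multiple of $p$. Suppose that a design
consists of $\lceil n^{2/3}/(p-1)\rceil$ columns with $p$ levels, together
with further columns whose level sizes satisfy
$\sum_j1/q_j\le n^{1/3}/(2p+1)$. Then it is not nearly equidistant, even if
fully aliased columns are allowed.
\end{theo}

Let $\tau(n)$ be the least integer such that the conclusion of
Theorem~\ref{tmain} holds for all parameters with $m_i\le N_{q_i}/n^2$ and
$\sum_{i:\,q_i\ge3}m_i\ge\tau(n)$. By Theorem~\ref{tlow}, no
$F(n,2^{\lceil n^{2/3}\rceil}(n/2)^m)$ with $m\le n^{4/3}/10$ attains the
lower bound of $\EF$. Hence we have the following.

\begin{coro}
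For all large even $n$,
\[
n^{4/3}/10<\tau(n)\le\lceil n^{4/3}\ell^C\rceil.
\]
More generally, $\tau(n)=n^{4/3+o(1)}$ as $n\to\infty$ through the multiples
of any fixed $p\ge2$.
\end{coro}

Condition \eqref{hyp} is also sharp for fixed $q$, apart from the logarithm:
no $F(n,q^m)$ with $2(q+1)^2<(q-1)m\le n/2$ is nearly equidistant. This is
shown after the proof of Theorem~\ref{tlow}. Finally, two-level factors
cannot be counted in \eqref{hyp}. If $n\equiv2\pmod 4$ and $m$ is an odd
multiple of $n-1$, a nearly equidistant $F(n,2^m)$ would have all Hamming
distances odd, which is impossible for three binary words.

\section{Discussion and concluding remarks}\label{s5}

We compare the results with existing ones and record where the ingredients
come from.

(a) Theorems 3 and 5 of Sun, Lin and Liu (2011), which extend Liu and Lin
(2009), give designs with $n_1n_2$ runs and at most three level sizes. The
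numbers of factors are dictated by the source designs.
Theorems~\ref{tmain} and~\ref{tchi} need no source designs and allow any
number of level sizes. On the other hand, they are asymptotic and do not
replace the tables of small designs in those papers.

(b) The methods of Fang, Lin and Liu (2003), Fang et al.\ (2004), Xu and Wu
(2005) and Liu and Liu (2011) start from orthogonal arrays, block designs,
finite fields or smaller SSDs, and so apply to particular families of
parameters. The proof of Theorem~\ref{tarc} uses the substitution method of
Liu and Cai (2009), that is, concatenation of codes. The outer code comes
from the arcs of Denniston (1969), and the inner codes from
Theorem~\ref{treal}.

(c) An equidistant $F(n,q^m)$ is a resolvable block design with block size
$n/q$. The existence theorems of Keevash (2014, 2018) treat fixed block
sizes. For large blocks, Kuperberg, Lovett and Peled (2017) obtained block
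designs of polynomial size from a local limit theorem. For the related
partial Hadamard matrices, the Fourier method of de Launey and Levin (2010)
now reaches a number of columns of order $n^3$ [Davis (2026)].
Theorem~\ref{treal} uses $n\ell^{C_0}$ columns, uniformly in the block
size. Its strategy of reserving a flexible structure and correcting the
error in stages follows the absorption method; see Glock et al.\ (2016).

(d) The cube-root phenomenon behind Theorems~\ref{tarc} and~\ref{tlow} is
known for codes just outside the Plotkin range; see Sidel'nikov (1971) and
Balla (2023). The proof of Theorem~\ref{tlow} is the cubic case of the
linear programming bound [Levenshtein (1998)]. What is new here is its
consequence for mixed-level designs, together with a matching construction.

Several questions remain open. We have not removed the logarithmic factors.
For level sizes at most $q$, the obstructions of Section~\ref{s4} have
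orders $n$ and $qn^{1/3}$. They match \eqref{hyp} when $q$ is bounded and
when $q$ has order $n$, but not in between. We do not claim that the bound in
Theorem~\ref{tchi}(b) is sharp. Finally, our designs minimize the average
nonorthogonality and have no fully aliased columns, but some pairs of their
columns are strongly correlated. We prove no analogue of the pairwise bounds
in Theorem 6 of Sun, Lin and Liu (2011).

\appendix
\section{Proofs}

\subsection{Conventions and standard tools}

We write $X\lesssim Y$ for $X\le\ell^cY$ with a constant $c$. Up to the end
of the proof of Theorem~\ref{treal}, $c$ is absolute and does not depend on
$C_0$. An event holds \emph{with high probability} (w.h.p.) if it fails with
probability smaller than every fixed power of $1/n$. We intersect
polynomially many such events without comment. The operator norm, Frobenius
norm and largest absolute entry are $\|\cdot\|$, $\|\cdot\|_F$ and
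$\|\cdot\|_\infty$, and $\circ$ is the entrywise product. A centered random
vector $z$ has \emph{proxy} $\kappa$ if
$\E e^{\theta'z}\le e^{\kappa|\theta|^2/2}$ for all $\theta$. By H\"older's
inequality, a sum of $k$ such vectors, independent or not, has proxy
$k^2\kappa$.

Besides the scalar inequalities of Chernoff, Hoeffding and Bernstein, we use
three probabilistic facts.

(T1) [Tropp (2012)] If $X_j$ are independent centered symmetric matrices of
order at most $n$, with $\|X_j\|\le\beta$ and $\|\sum\E X_j^2\|\le v$, then
w.h.p.\ $\|\sum X_j\|\lesssim\sqrt v+\beta$.

(T2) For a uniform random permutation $\pi$ and nonnegative functions $g_x$,
we have $\E\prod_xg_x(\pi(x))\le\prod_x\{\E g_x(\pi(x))^2\}^{1/2}$ [Carlen,
Lieb and Loss (2006)]. With Hoeffding's lemma, it follows that if
$\sum_ic_x(i)=0$ for every $x$, then
\[
\E\exp\sum_xc_x(\pi(x))\le\exp\sum_x\max_ic_x(i)^2.
\]

(T3) If $\Sigma$ is symmetric with zero diagonal and $\|\Sigma\|\le1/2$,
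there is a random $\pm1$ vector with second moment matrix $I+\Sigma$. Indeed,
the entrywise sine satisfies $\|\sin(\pi\Sigma/2)\|\le\sinh(\pi/4)<1$, and we
take the signs of a Gaussian vector with covariance $I+\sin(\pi\Sigma/2)$.
This device is familiar from Krivine (1979).

\subsection{Three lemmas}

For a pair of runs $a=\{a^+,a^-\}$ with $a^+<a^-$, let
$\partial_a=e_{a^+}-e_{a^-}$, where the $e_x$ are the unit vectors. For
disjoint pairs $a,b$, let
$\Gamma_{ab}=\partial_a\partial_b'+\partial_b\partial_a'$. A \emph{matching}
is a set of disjoint pairs. Let $\mathcal V$ be the set of symmetric integer
$n\times n$ matrices with zero diagonal and zero row sums. Let $H$ be the
power of two in $(n/8,n/4]$.

\begin{lema}\label{ldec}
There is a family of $\lesssim1$ matchings $\mu$, each with $H$ pairs, and
there are linear maps $\cA_\mu$ from $n\times n$ matrices to symmetric
matrices with zero diagonal indexed by $\mu$, such that:

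{\rm(i)} $\|\cA_\mu(E)\|_\infty\lesssim\|E\|_\infty$ and
$\|\cA_\mu(E)\|_F\lesssim\|E\|_F$ for every $E$;

{\rm(ii)} every $E\in\mathcal V$ equals
$\sum_\mu\sum_{\{a,b\}\subset\mu}M^\mu_{ab}\Gamma_{ab}$ for some symmetric
integer matrices $M^\mu$ with zero diagonal and
$\|M^\mu-\cA_\mu(E)\|_\infty\lesssim1$.
\end{lema}

\begin{proof}
The sorting network of Batcher (1968) consists of $O(\ell^2)$ layers of
disjoint transpositions of $\{1,\ldots,n\}$, and every permutation is the
product, in order, of a subset of these transpositions. If $\tau$ transposes
the pair $a$ and $E\in\mathcal V$, then
\[
E-\tau E\tau=\partial_av'+v\partial_a',
\]
where $v$ is $E\partial_a$ with its two coordinates in $a$ set to zero. The
vector $v$ has sum zero. Telescoping along the network writes $E-\pi E\pi'$
as a sum of such terms, for any permutation $\pi$. In the same way, a network
on the $n-2$ runs outside $a$, taken in increasing order, writes $v-\sigma v$
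as a sum of terms $(\tilde v_{b^+}-\tilde v_{b^-})\partial_b$. Here $\sigma$
is any permutation of these runs and $\tilde v$ is a rearrangement of $v$.
Both $\pi E\pi'$ and $\sigma v$ average to zero. Averaging over $\pi$ and
$\sigma$ therefore gives
\[
E=\sum c_{ab}\Gamma_{ab},
\]
with coefficients defined by linear formulas that make sense for every
matrix $E$. For fixed $\pi,\sigma$ and one layer of each network, the
coefficients are at most $4\|E\|_\infty$ in absolute value, and their squares
sum to at most $4\|E\|_F^2$. Thus $c$ satisfies the bounds in (i). Deleting
$a$ shifts the position of a run by at most two, so all the pairs used are
edges of a fixed graph $G$ of maximum degree $O(\ell^2)$. Add to $G$ all
pairs $\{x,x+1\}$ and $\{x,x+3\}$.

The theorem of Beck and Fiala (1981) states that, if every column of a matrix
has $\ell_1$-norm at most $t$, then any real vector can be rounded up or down
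to an integer vector so that its image changes by $O(t)$ in each coordinate.
Apply it to $c$, with one row for the sum of the entries of
$\sum c_{ab}\Gamma_{ab}$ over each product of two dyadic intervals. Here
$t=O(\ell^2)$. Subtracting the rounded combination from $E$ leaves
$\tilde E\in\mathcal V$ whose partial sums
$\Pi_{ij}=\sum_{x\le i,\,y\le j}\tilde E_{xy}$ are $O(\ell^4)$. With
$\partial_i=e_i-e_{i+1}$,
\[
\tilde E=\sum_{i,j=1}^{n-1}\Pi_{ij}\partial_i\partial_j'.
\]
Each $\Pi_{ii}$ is even, and $\Pi_{11}=\Pi_{n-1,n-1}=0$. For $2\le i\le n-2$,
subtract $\Pi_{ii}/2$ times $\Gamma_{\{i-1,i+2\},\{i,i+1\}}$. This makes all
$\Pi_{ii}$ zero and changes only these and the $\Pi_{i,i\pm1}$. The latter
now vanish too, since the diagonal entries
$\Pi_{ii}+\Pi_{i-1,i-1}-2\Pi_{i,i-1}$ of the remainder are zero. What is left
is $\sum_{j\ge i+2}\Pi_{ij}\Gamma_{\{i,i+1\},\{j,j+1\}}$. So $E$ is an
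integer combination of the $\Gamma_{ab}$, over disjoint edges of $G$, with
coefficients within $O(\ell^4)$ of $c$.

Finally, select each edge of $G$ independently with probability $\ell^{-2}$,
and keep the selected edges that meet no other selected edge. Two given
disjoint edges are both kept with probability at least a constant times
$\ell^{-4}$. Hence $O(\ell^5)$ matchings cover all couples of disjoint edges.
Cut each matching into at most eight pieces of size at most $H/2$, and extend
every union of two pieces to a matching with $H$ pairs. Assigning each couple
$\{a,b\}$ to one matching that contains it defines $\cA_\mu$ and $M^\mu$.
\end{proof}

In the next two lemmas, $1\le L\le n^3$ and $1/200\le s\le n$, and all sums
have polynomially many terms. A \emph{mask of scale $s$} is a symmetric
matrix $K$ with zero diagonal and entries $O(1/(sL))$, supported on
$R\times R$ for a set $R$ with $|R|\lesssim s$.

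\begin{lema}\label{lsign}
Let $K$ be a fixed mask of scale $s$. Let $W^j$ be fixed symmetric matrices
with zero diagonal and entries in $[-2,2]$, such that
$\sum_j(W^j_{ab})^2\lesssim sL$ for all $a,b$. Then w.h.p.\
$\|K\circ Z\|\lesssim L^{-1/2}$ in each of the following cases.

{\rm(a)} $Z=\sum_j\{\eps^j(\eps^j)'-\E\eps^j(\eps^j)'\}\circ W^j$, where the
$\eps^j$ are independent $\pm1$ vectors with $\E\eps^j(\eps^j)'\preceq2I$.

{\rm(b)} $Z_{ab}=\sum_jz_a^jz_b^jW^j_{ab}$, where the vectors $z_a=(z_a^j)_j$
are independent and centered, with proxy $\kappa\lesssim1$.
\end{lema}

\begin{proof}
(a) Let $X_j=\eps^j(\eps^j)'\circ K\circ W^j$. Then $\|X_j\|\lesssim1/L$ and
$X_j^2=\eps^j(\eps^j)'\circ(K\circ W^j)^2$. By the Schur product theorem,
$\sum\E X_j^2$ is bounded by the diagonal matrix with entries
$2\sum_bK_{ab}^2\sum_j(W^j_{ab})^2\lesssim1/L$. Apply (T1).

(b) Let $\theta$ be a unit vector supported on $R$, and stack the $z_a$ into
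a vector $z$. Then $\theta'(K\circ Z)\theta=z'Mz$, where $M$ has blocks
$\operatorname{diag}_j(\theta_a\theta_bK_{ab}W^j_{ab})$. Its diagonal blocks
vanish, $\|M\|_F^2\lesssim1/(sL)$ and $\|M\|=O(1/(sL))$. We use decoupling
and Gaussian comparison as in Rudelson and Vershynin (2013). If $\tilde z$ is
an independent copy of $z$ and $g,\tilde g$ are independent standard Gaussian
vectors, then
\[
\E e^{tz'Mz}\le\E e^{4tz'M\tilde z}\le\E e^{4t\kappa g'M\tilde g}
\le e^{16t^2\kappa^2\|M\|_F^2}\qquad\mbox{for }8|t|\kappa\|M\|\le1.
\]
So $|z'Mz|\lesssim\{w/(sL)\}^{1/2}+w/(sL)$ except with probability $2e^{-w}$.
Take $w=3|R|+\ell^2\lesssim s$, and a union bound over a $1/4$-net of at most
$9^{|R|}$ unit vectors.
\end{proof}

A \emph{frame} for the level size $q$ is a partition of the runs into
\emph{atoms} of size one or two, together with a partition of the atoms into
\emph{groups}, each consisting of $q$ atoms of the same size. It generates a
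balanced column by mapping each group to the $q$ levels with an independent
uniform bijection. Two runs then coincide with probability $1$ if they lie in
one atom, $0$ if they lie in different atoms of one group, and $1/q$
otherwise. A uniformly random frame whose atoms all have size one generates a
uniformly random balanced column, which we call a \emph{uniform column}.

\begin{lema}\label{lframe}
Let $f^j$ be independent columns generated by fixed frames with level sizes
$q_j$. Put $\Psi_j=\Lambda(f^j)-\E\Lambda(f^j)$ and $V=\sum1/q_j$. If $K$ is
a fixed mask of scale $s$ and $\cA$ is one of the maps in Lemma~\ref{ldec},
then w.h.p.
\[
\Big\|K\circ\cA\Big(\sum\Psi_j\Big)\Big\|\lesssim(1+\sqrt{V/s})/L.
\]
\end{lema}

\begin{proof}
Consider one column $f$ with $q$ levels, order its groups, and fix a matrix
$\Theta$. Then
\[
\langle\Theta,\Psi\rangle=\sum_xc_x(f(x)),\qquad
c_x(i)=\sum_y\theta_{xy}\{1_{f(y)=i}-1/q\},
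\]
where $x$ runs over the atoms, $y$ runs over the atoms in earlier groups, and
$\sum\theta_{xy}^2\le8\|\Theta\|_F^2$. The contributions of different pairs
of groups are independent two at a time. Each is a centered sum along a
uniform permutation, with variance at most $1/(q-1)$ times the sum of its
$\theta_{xy}^2$. Hence
\begin{equation}\label{var}
\E\langle\Theta,\Psi\rangle^2\le16\|\Theta\|_F^2/q.
\end{equation}
By (T2), w.h.p.\ $|c_x(i)|\le\ell(\sum_y\theta_{xy}^2)^{1/2}$ for all $x,i$.
Replace $c_x$ by zero when this fails, and apply (T2) to one group after
another. It follows that w.h.p.\
$|\langle\Theta,\Psi\rangle|\lesssim\|\Theta\|_F$.

Now let $X_j=K\circ\cA(\Psi_j)$. By Lemma~\ref{ldec}(i), w.h.p.\ its entries
are $\lesssim1/(sL)$, so that $\|X_j\|\lesssim1/L$. For a unit vector
$\theta$, \eqref{var} gives
\[
\theta'\E X_j^2\theta=\sum_{a\in R}\E(e_a'X_j\theta)^2
\lesssim\frac{s}{q_j(sL)^2}.
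\]
Truncate $X_j$ at the above norm bound and apply (T1). The truncation changes
the means by less than any fixed power of $1/n$.
\end{proof}

\subsection{Proof of Theorem \ref{treal}}

We build a random design containing many adjustable pairs of columns, and
then adjust them so that the coincidence matrix becomes exactly $T$. Put
\[
\Delta=m/(n\ell^{C_0})\ge1,\qquad\eta=\ell^{-C_0/4},\qquad
L=\lceil\eta m/n\rceil.
\]
The hypotheses give
\begin{equation}\label{par}
L^{-1/2}\le\eta,\qquad\Delta+\sqrt{(m+dq)/n}=O(\eta L).
\end{equation}
We take $C_0$ so large that each quantity shown to be $\lesssim\eta$ is
$o(1)$. Let $\nu=1$ if $q\ge3$, and $\nu=2$ in the two-level case.

\step{Step 1. Switches.}
Let $S$ be a subset of one of the matchings $\mu$ of Lemma~\ref{ldec}, and
let $f$ be a uniform column. For $\eps\in\{\pm1\}^S$, obtain $f_\eps$ by
interchanging the two entries of $f$ in each pair $a$ with $\eps_a=-1$. The
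\emph{switch} with support $S$ and signs $\eps$ consists of the two columns
$f_\eps$ and $f_{-\eps}$. Initially all signs are $+1$.

Let $X$ be the run-by-level indicator matrix of $f$. Put
$\alpha_a=X'\partial_a$ and $W_{ab}=\alpha_a'\alpha_b$ for distinct
$a,b\in S$, and let all other $W_{ab}$ be zero. Then
$W_{ab}\in\nu\mathbb Z\cap[-2,2]$. The indicator matrix of $f_\eps$ is
$X_0+\frac12\sum_a\eps_a\partial_a\alpha_a'$, where $X_0$ does not depend on
$\eps$. Therefore
\begin{equation}\label{sw}
\Lambda(f_\eps)+\Lambda(f_{-\eps})=\mbox{constant}
+\frac12\sum_{\{a,b\}\subset S}\eps_a\eps_bW_{ab}\Gamma_{ab}.
\end{equation}

Whether $f_\eps$ and $f_{-\eps}$ are fully aliased does not depend on $\eps$.
If they are, call the switch \emph{idle}. In that case keep $f$ as the first
column, and draw the second column afresh from the law of $f$ conditioned on
being idle. The signs of an idle switch have no effect, and we put
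$\alpha_a=0$ and $W=0$. With this convention \eqref{sw} always holds, and
each of the two columns is uniform.

\step{Step 2. Batches of switches.}
Let $h_0$ be the largest power of two not exceeding $\max\{2,q/100\}$. Then
$q/200\le h_0\le q$ and $h_0<H$. Halve each $\mu$ repeatedly down to sets of
size $h_0$, obtaining a binary tree. At a node $U$ of size $h$, put $s=h/q$.
A \emph{batch} at $U$ consists of $hL$ switches, and it is \emph{full} if
they all have support $U$. We use the following batches.
\begin{itemize}
\item A leaf has one full batch $\cB_0$.
\item Any other node $U$, with halves $A$ and $B$, has full batches
$\cB_0,\ldots,\cB_t$, where $t=\lceil30\log_2n\rceil$. It also has batches
$\cC_1,\ldots,\cC_u$, where $2^u=h/h_0$. The support of a switch in $\cC_i$
contains $B$, and contains each $a\in A$ independently with probability
$2^{-i}$.
\item The root has one more full batch $\cB_0^*$.
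\end{itemize}
All switches are independent. Their total number is $\lesssim nL$, which is
$\lesssim\eta m$. The first $m$ factors contain at least $(m-n)/2$ disjoint
couples of equal level size, and we take the switches from these.

For a batch, put $D_{ab}=\sum_j(W^j_{ab})^2$. The following hold w.h.p.,
where $r$ is a positive integer of order $L$.

(P1) Always $D_{ab}=O(sL)$. In a full batch, $D_{ab}\asymp sL$ for distinct
$a,b\in U$. In $\cC_i$, $D_{ab}\asymp2^{-i}sL$ for $a\in A$ and $b\in B$.

(P2) For every switch and every level $c$, the set
$R=\{a\in S:\alpha_a(c)\ne0\}$ has size $\lesssim s$. In $\cC_i$, also
$|R\cap A|\lesssim2^{-i}s$.

(P3) For $a\in A$ and $b\in B$, at least $r$ switches of $\cC_u$ have
$|W_{ab}|=\nu$ and $W_{a'b}=0$ for all other $a'\in A$. For distinct $a,b$ in
a leaf, at least $r$ of its switches have $|W_{ab}|=\nu$ and no other nonzero
entry in rows $a$ and $b$ of $W$.

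To verify these, note that $W_{ab}\ne0$ has probability at most $4/q$, given
$a,b\in S$. Consider the event that $f(a^+)=f(b^+)$ and that
$f(a^+),f(a^-),f(b^-)$ are distinct. In the two-level case, use instead
$f(a^+)=f(b^+)\ne f(a^-)=f(b^-)$. This event has probability at least
$1/(18q)$. On it, the switch is not idle and $W_{ab}=\nu$; for two levels we
use here that $S$ covers at most half of the runs. Given this event, any
other pair shares a level with $a$ or $b$ with probability at most $8/q$. So
if $h_0>2$, the additional requirements of (P3) hold with conditional
probability at least $1-8h_0/q>0.9$. If $h_0=2$, a leaf has no other pair,
and a support in $\cC_u$ has no other member of $A$ with probability at least
$1/e$. Since $2^{-i}s\ge h_0/q\ge1/200$, Chernoff's bounds give (P1)--(P3).

To a full batch $\cB$ we attach one mask for each set $R$ in (P2), with
entries $K_{ab}=1/D_{ab}$ for distinct $a,b\in R$. For symmetric $Y$ with
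zero diagonal, let $\|Y\|_\cB$ be the maximum of $\|K\circ Y\|$ over these
masks. Off the diagonal, $W=\sum_c\alpha(c)\alpha(c)'$, where
$\alpha(c)=(\alpha_a(c))_a$, and each $a$ lies in at most two of the sets $R$
of a switch. With entrywise division, we obtain
\begin{equation}\label{norm}
\|Y\circ W^j/D\|\le2\|Y\|_\cB\quad(j\in\cB),\qquad
|Y_{ab}|\le D_{ab}\|Y\|_\cB,\qquad\|Y\|_\cB\lesssim\|Y\|_\infty/L.
\end{equation}

\step{Step 3. The remaining columns.}
Give each pair $\{x,y\}$ of runs the weight $T_{xy}-\bl+\Delta\ge0$. The
total weight at each run is $(n-1)\Delta$. As long as some weight is at least
one, take an unused factor $j$ and a maximal matching among the pairs of
weight at least one. If the matching has more than $\lfloor n/4\rfloor$
pairs, keep only that many. Call it $P_j$, and subtract $1-1/q_j$ from the
weights of its pairs. There are $O(n\Delta)$ steps that discard pairs, since
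each removes total weight of order $n$. While $\{x,y\}$ has weight at least
one, every other step reduces the weight at $x$ or at $y$ by at least $1/2$.
So the process stops after $O(n\Delta)=o(m)$ steps.

For such a factor, put $k=n/q_j$ and $e=\lceil k/4\rceil$. Extend $P_j$
uniformly at random to a matching with $q_je$ pairs, and use these as the
atoms of size two. Group the atoms of each size uniformly at random, and
generate the column from this frame. There are either no atoms or at least
$n/5$ atoms of each size. Hence, for $\{x,y\}\notin P_j$, the runs $x,y$ lie
in one atom with probability $O(1/n)$, and in different atoms of one group
with probability $O(q_j/n)$.

All other factors receive independent uniform columns, except that in the
two-level case two columns are held back. Attach to every uniform column,
including those in switches, a frame drawn from its conditional law given the
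column. For each column, the conditional probability that $x,y$ coincide,
given its frame, is
\[
1/q_j+(1-1/q_j)1_{\{x,y\}\in P_j}+\delta_j,\qquad
|\delta_j|\le1,\quad\E|\delta_j|=O(1/n),
\]
where $P_j$ is empty for a uniform column. For a uniform column its mean is
exactly $(n/q_j-1)/(n-1)$. Thus the expected sum of these probabilities is
$T_{xy}+O(\Delta)$. Split the columns into three families: first columns of
switches, second columns of switches, and the rest. Each family is
independent. By Bernstein's inequality and \eqref{par}, w.h.p.\ the sum is
within $\lesssim\eta L$ of $T_{xy}$.

We next check aliasing. A switch has at most $2^H+1$ potential columns. Each
is the image of a uniform column under a fixed permutation, once the support
is given. Since $N_{q_j}\ge1.8^n$ and $2H\le n/2$, w.h.p.\ no potential
column of a switch is fully aliased with one of another switch, or with a
column outside the switches. The two columns of a switch are fully aliased
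only if it is idle, and this joint event has probability at most $1/N_{q_j}$.
A column built from $P_j$ defines any given partition with probability at
most $2^{-n/6}$. For $k\ge3$ this is because there are $k-e\ge1+k/3$ groups
and $q_j!\ge2^{q_j/2}$. For $k=2$ it is because at least $n/2$ runs are
matched at random. So w.h.p.\ there is no full aliasing, whatever signs are
chosen later.

In the two-level case, let $v$ be the sum modulo $2$ of the $m-2$ columns
chosen so far, with levels $0,1$. Its weight $w$ is even, because
$mn/2=\sum_{y\ne x}(m-T_{xy})$ is even. Also $0<w<n$ w.h.p., since one
summand is uniform and independent of the others. There are
$\binom w{w/2}\binom{n-w}{(n-w)/2}\ge2^n/(n+1)^2$ columns $f$ for which $f$
and $f+v$ are both balanced. Choose one for which neither is fully aliased
with any of the $n^{O(1)}2^{n/4}$ potential columns, and add $f$ and $f+v$.
Now all Hamming distances are even.

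Let $F_0$ be the design so obtained, and let $E=T-\Lambda(F_0)$. In both
cases, w.h.p.
\begin{equation}\label{err}
E\in\nu\mathcal V,\qquad E=E_0-\sum_j\Psi_j,\qquad
\|E_0\|_\infty\lesssim\eta L,
\end{equation}
where $\Psi_j$ is $\Lambda(f^j)$ minus its conditional mean given the frame.
The two columns held back are included in $E_0$.

\step{Step 4. Reduction to a problem about signs.}
Apply Lemma~\ref{ldec} to $E/\nu$ and multiply by $\nu$. The resulting
$M^\mu$ have entries in $\nu\mathbb Z$. By \eqref{sw}, it suffices to choose
the signs of the switches belonging to each $\mu$ so that
\begin{equation}\label{goal}
\sum_j\eps^j_a\eps^j_bW^j_{ab}=Y_{ab},\qquad\mbox{where }
Y=2M^\mu+\sum_jW^j.
\end{equation}
We claim that w.h.p.\ $Y=Y_1+Y_2$, where
\begin{equation}\label{root}
\|Y_1\|_{\cB_0}\lesssim\eta,\qquad\|Y_2\|_{\cB_0^*}\lesssim\eta
\end{equation}
for the two batches at the root. Let $Y_2=-2\cA_\mu(\sum\Psi_j)$, with the
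sum taken over the columns of $\cB_0$. These columns are independent of
$\cB_0^*$, and all other columns appearing in $\sum_j\Psi_j$ are independent
of $\cB_0$. Apply Lemma~\ref{lframe} to each of the three families,
conditioning on its frames and on the batch that defines the masks. We have
$s=H/q$ and $V\le m/q+d$, so \eqref{par} gives the bound $\lesssim\eta$ for
$Y_2$ and for the other $\Psi_j$ terms. The term $\cA_\mu(E_0)$ and the
rounding error are covered by Lemma~\ref{ldec}, \eqref{norm} and \eqref{err}.
Finally, replace the column $f$ of each switch by $f_\eps$, with independent
uniform signs. This preserves the law of these columns and leaves the masks
unchanged, but it multiplies $W$ entrywise by $\eps\eps'$. So
Lemma~\ref{lsign}(a) bounds $\sum_jW^j$, and \eqref{root} follows.

\step{Step 5. Choosing the signs.}
Fix columns with all the properties above. From now on only the signs are
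random. The \emph{residual} is $Y$ minus the terms of \eqref{goal} whose
signs have been chosen. Since $\pm W_{ab}\equiv W_{ab}\pmod{2\nu}$,
\begin{equation}\label{cong}
\mbox{the residual at }(a,b)\ \equiv\sum_{j\mathrm{\ not\ yet\ chosen}}
W^j_{ab}\pmod{2\nu}.
\end{equation}
We process the tree from the root down. At a node $U=A\cup B$ we make the
residual zero on $A\times B$. No switch at a later node affects these
entries. We also show that, on reaching any node other than the root, the
residual $Y$ on that node satisfies
\begin{equation}\label{inv}
\|Y\|_{\cB_0}\lesssim L^{-1/2}.
\end{equation}
Call a matrix \emph{small} if it satisfies the bound of Lemma~\ref{lsign} for
all masks attached to $U$, $A$ and $B$, and for their restrictions to
$(A\times B)\cup(B\times A)$. There are polynomially many such masks.

\smallskip
(i) \emph{Removing the old residual.} For $j\in\cB_0$, choose independent
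sign vectors by (T3) with $\Sigma=Y\circ W^j/D$. This is possible by
\eqref{norm} and \eqref{inv}. Their expected total contribution is exactly
$Y$ on $U\times U$. At the root, do this with $Y_1$ in $\cB_0$ and with $Y_2$
in $\cB_0^*$. By Lemma~\ref{lsign}(a), the new residual is small w.h.p. The
bound does not depend on the old residual, so the exponent in \eqref{inv}
will not grow with the depth.

\smallskip
(ii) \emph{Separating the members of $B$.} Let $Y^{(1)}$ be the \emph{cross
part} of the residual, that is, its restriction to
$(A\times B)\cup(B\times A)$. For $i=1,\ldots,t$, draw independent auxiliary
sign vectors $\sigma^j$, $j\in\cB_i$, by (T3) with
$\Sigma=2^iY^{(i)}\circ W^j/D$. Put
\[
Y^{(i+1)}=Y^{(i)}-2^{-i}\Big(\mbox{cross part of }
\sum_{j\in\cB_i}\sigma^j(\sigma^j)'\circ W^j\Big).
\]
This matrix has conditional mean zero, and w.h.p.\ $2^iY^{(i+1)}$ is small by
Lemma~\ref{lsign}(a). So the next round is possible, and at the end
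$\|Y^{(t+1)}\|_\infty\le n^{-20}$ by \eqref{norm}.

For $j\in\cB_i$, set $\eps^j_a=\sigma^j_a$ for $a\in A$. For $b\in B$, let
the $\eps^j_b$ be conditionally independent signs with means
$2^{-i}\sigma^j_b$. Given the auxiliary vectors of earlier rounds, the
$\eps^j$ in $\cB_i$ are independent, and their restrictions to $A$ and to $B$
each have second moment matrix $I$. By Lemma~\ref{lsign}(a), their
contributions to $A\times A$ and $B\times B$ are small w.h.p.

In the batches $\cC_i$, choose all signs on $A$ independently and uniformly.
Their contributions to $A\times A$ are likewise small. For $b\in B$, define
\[
\phi^j=(\eps^j_aW^j_{ab})_{a\in A},
\]
and for each batch let $\Phi$ be the matrix with columns $\phi^j$. We have
$\E\Phi\Phi'=\operatorname{diag}_a(D_{ab})$. By (P2), $|\phi^j|^2\lesssim s$
in $\cB_i$ and $|\phi^j|^2\lesssim2^{-i}s$ in $\cC_i$. By (P1) and (T1),
w.h.p.\ all eigenvalues of $\Phi\Phi'$ are of order $sL$ in $\cB_i$, $i\ge1$,
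and of order $2^{-i}sL$ in $\cC_i$. Write $\Phi_i$ for the matrix of $\cC_i$.

Now condition on (i), on all $\sigma^j$ and on all signs on $A$. The residual
on $A\times\{b\}$ is $Y^{(t+1)}_{\cdot b}+v_0$, where
\[
v_0=-\sum_{i=1}^t\sum_{j\in\cB_i}\phi^j(\eps^j_b-2^{-i}\sigma^j_b).
\]
These vectors are independent for different $b$, and centered with proxy
$\lesssim sL$.

\smallskip
(iii) \emph{Exact correction.} Treat each $b\in B$ independently. We denote
its signs in the batches $\cC_i$ by $z^j$. For $i=1,\ldots,u-1$, put
\[
w=\Phi_i'(\Phi_i\Phi_i')^{-1}v_{i-1},
\]
and let the $z^j$, $j\in\cC_i$, be conditionally independent signs with means
$w_j$. If $|w_j|>1$, put $z^j=w_j$ and declare a failure. In either case,
\[
v_i:=v_{i-1}-\Phi_i(z^j)_j=-\Phi_i(z^j-w_j)_j
\]
is centered with proxy $O(2^{-i}sL)$. As $v_{i-1}$ has proxy
$\lesssim2^{-i}sL$, the vector $w$ has proxy $\lesssim1$. Each coordinate
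$w_j$ has proxy $\lesssim|\phi^j|^2/(2^{-i}sL)\lesssim1/L$. So w.h.p.\ there
is no failure, and $(z^j)_{j\in\cC_i}$ is centered with proxy $\lesssim1$.

In $\cC_u$, use (P3) to reserve, for each $a\in A$, exactly $r$ switches with
$\phi^j=\pm\nu e_a$. Give the unreserved switches independent uniform signs
$z^j$. The residual on $A\times\{b\}$ becomes $y=Y^{(t+1)}_{\cdot b}+v$,
where $v$ is centered with proxy $\lesssim2^{-u}sL\le L$. Thus w.h.p.\
$|y_a|\le r\nu$ for all $a$. If there has been no failure, then
$y_a\equiv r\nu\pmod{2\nu}$ by \eqref{cong}. Hence
\[
\sum_{j\mathrm{\ reserved\ for\ }a}\phi^j(a)z^j=y_a
\]
has a solution in signs. Choose one uniformly, independently for different
$a$. If there is none, put $z^j=y_a/\{r\phi^j(a)\}$ and declare a failure. In
either case the conditional mean of $z^j$ is $y_a/\{r\phi^j(a)\}$. The linear
map from $y$ to these means has norm at most $r^{-1/2}$. The deviations from
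the means have conditional proxy $O(1)$ by (T2), because a uniform solution is
obtained by permuting the terms of a fixed one at random.

So w.h.p.\ there is no failure and the residual vanishes on $A\times B$.
Moreover, the vector of all the $z^j$ belonging to $b$ is the sum of a
centered vector with proxy $\lesssim1$ and a fixed vector with entries at
most $n^{-20}$. These vectors are independent for different $b$. By
Lemma~\ref{lsign}(b), the contribution of the batches $\cC_i$ to $B\times B$
is small w.h.p.; the fixed vectors change its entries by at most $n^{-10}$.
The residuals on $A\times A$ and $B\times B$ are now sums of $O(\ell)$ small
matrices. This proves \eqref{inv} at the nodes $A$ and $B$.

\smallskip
(iv) \emph{Leaves.} Here $s\le1$, so \eqref{norm} and \eqref{inv} show that
the entries of the residual are $\lesssim\sqrt L$. Reserve $r$ switches for
each $\{a,b\}$ as in (P3), and choose all signs uniformly. By Hoeffding's
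inequality, w.h.p.\ the switches not reserved for $\{a,b\}$ contribute
$\lesssim\sqrt L$ to that entry. By \eqref{cong}, the reserved switches must
then supply a number that is congruent to $r\nu$ modulo $2\nu$ and at most
$r\nu$ in absolute value. We obtain it by resetting $\eps_b$ in these
switches, which affects no other entry.

\smallskip
Thus \eqref{goal} holds for every $\mu$ with positive probability, and
Theorem~\ref{treal} is proved.\qed

\subsection{Proofs of the remaining results}

From here on, the exponents hidden in $\lesssim$ may depend on $C_0$ and $b$.

\begin{proof}[Proof of Corollary \ref{cnear}]
For $q\ge3$, take the matrix described after Lemma~\ref{lopt} as $T$. For two
levels and even $m$, take $T$ to be twice such a matrix with row sums
$m(n/2-1)/2$, which exists because $n$ is even. For odd $m$, append a new
column to a design with $m-1$ columns. In the equidistant case, take all
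$T_{xy}=\bl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tarc}]
Let $Q$ be the power of two in $[n^{1/3},2n^{1/3})$, and put
$D=Q\ell^{\max\{b,C_0\}+1}$. For a level size $q\le Q/2$, let $Q'$ be the
least multiple of $q$ greater than $Q$, and put
\[
\eps=1-\frac Q{Q'}\in\Big[\frac1{Q'},\frac qQ\Big],\qquad
\gamma=\Big(1-\frac1q\Big)\frac{Q'}{Q'-1},\qquad
t=\Big\lceil\frac D{\gamma(1-\eps)^2}\Big\rceil.
\]
Then $D\le t=O(D)$. Divide the $q$-level factors into \emph{packets} of size
$t$, with fewer than $t$ left over. The total number $m'$ of packets is at
most $Q^2$. The leftover factors, and those with more than $Q/2$ levels,
receive independent uniform columns. For these, $\sum1/q_j\lesssim Q^2$, so
w.h.p.\ each of their coincidence numbers exceeds its mean by $\lesssim Q$.

\step{The outer code.}
For each power of two $k\le Q$, the plane $\mathrm{GF}(Q)^2$ contains a set
of $(k-1)Q+k$ points with at most $k$ on any line [Denniston (1969)]. For each
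term $k$ in the binary expansion of $\lceil m'/Q\rceil$, take this set
together with one for $k=2$. We obtain a multiset of at least $m'$ points with
at most $m'/Q+O(\ell)$ on any line. Give each packet its own member
$(\xi_1,\xi_2)$ of this multiset.

Identify the runs with $n$ points of $\mathrm{GF}(Q)^3$, consisting of
$\lfloor n/Q\rfloor$ lines parallel to the third axis and part of another. A
packet divides the runs into $Q$ \emph{fibers} according to the value of
$\xi_1x_1+\xi_2x_2+x_3$. Each fiber has $\lfloor n/Q\rfloor$ or
$\lfloor n/Q\rfloor+1$ runs. Fix runs $x\ne y$. The number $r$ of packets for
which they lie in the same fiber satisfies
\begin{equation}\label{arc}
r\le m'/Q+O(\ell)=O(Q).
\end{equation}

\step{The inner codes.}
For each packet, Corollary~\ref{cnear} with run size $Q'$ gives an
$F(Q',q^t)$ whose coincidence numbers are within $3$ of their mean
\[
\beta=t(1-\gamma)=t/q-t\gamma/Q'.
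\]
Permute its rows at random, and match the first $Q$ rows with the fibers.
Let $u=\lfloor n/Q'\rfloor$. Independently for each of the $t$ columns,
proceed as follows. Choose $u$ runs uniformly from each fiber and send them
to the matching row. Call the other runs \emph{moved}. Split them uniformly
at random into $Q'-Q$ sets of size $u$, which are sent to the other rows, and
a remainder of size $n-Q'u<Q'$. A run sent to a row receives the entry of
that row. The remainder has size divisible by $q$ and receives any balanced
assignment. The resulting column is balanced.

A given run is moved with probability $\eps+O(Q^{-2})$. There are at least
$\eps n$ moved runs. So a run falls in the remainder with probability
$O(Q^{-2})$, and two moved runs are sent to the same row with conditional
probability at most $1/(\eps Q')$. Let $p$ be the probability that $x$ and
$y$ are sent to the same row. Using $1/Q'=(1-\eps)/Q$, we get
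\[
p-\frac1{Q'}\le
\begin{cases}
(1-\eps)^2+O(Q^{-1})&\mbox{if $x,y$ lie in the same fiber},\\
-(1-\eps)^2/Q+O(Q^{-3})&\mbox{otherwise}.
\end{cases}
\]
The expected contribution of the packet to $\lambda_{xy}$ is
\[
tp+\beta(1-p)+O(tQ^{-2})=t/q+t\gamma(p-1/Q')+O(tQ^{-2}).
\]
Since $t\gamma(1-\eps)^2=D+O(1)$, the expected contribution of all packets is
at most
\[
\sum t/q+Dr-D(m'-r)/Q+O(D)\le\sum t/q+O(D\ell),
\]
by \eqref{arc}. Together with \eqref{mean}, this gives
$\E\lambda_{xy}\le\bl+O(D\ell)$.

\step{Concentration.}
Conditioning on the row permutation of a packet changes its expected
contribution by $O(1)$. By Hoeffding's inequality, w.h.p.\ the total change
is $\lesssim\sqrt{m'}\le Q$. Given the permutations, the columns are
independent. The $r$ packets in which $x,y$ share a fiber contribute variance
$O(rD)\lesssim Q^2$.

In any other packet, let $I_j$ indicate that $x,y$ coincide in column $j$.
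Let $i_j$ indicate that the rows matched with their fibers coincide there.
Then $I_j=i_j$ unless $x$ or $y$ is moved, and the law of their destinations
is the same for all $j$. Therefore
\[
\sum_j\operatorname{Var}I_j\le\sum_j\Pr(I_j\ne i_j)
\le O(\eps)(\beta+3)+tp+O(tQ^{-2})=O(D/Q).
\]
The total variance is thus $\lesssim Q^2$. By Bernstein's inequality, w.h.p.\
$\lambda_{xy}-\bl\lesssim Q$ for all $x\ne y$.

\step{Removing aliasing.}
Go through the columns in order. If a column is fully aliased with an earlier
one, interchange two of its unequal entries, using runs that have so far
taken part in fewer than $20m/n$ interchanges. At most $n/10$ runs are
excluded, so at least $0.18n^2$ interchanges are available. At most two of
them give the same partition. Hence one gives a partition different from all
earlier ones. Altogether each $\lambda_{xy}$ changes by at most
$40m/n+2\lesssim1$.
\end{proof}

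\begin{proof}[Proof of Theorem \ref{tmain}]
Let $m_0=4(n-1)\lceil\ell^{C_0}\rceil$. By Corollary~\ref{cnear}, for every
level size $q_i$ there is an equidistant $F(n,q_i^{m_0})$ without fully
aliased columns. Permute its rows at random. The expected number of its
columns that are fully aliased with one of at most $N_{q_i}/n^2$ given
columns is at most $m_0/n^2<1$. So such designs can be appended one at a
time, without creating aliasing and without changing the differences between
coincidence numbers. We may therefore subtract $m_0$ from $m_i$ as long as
$m_i>2n^2$. This preserves \eqref{hyp} and leaves at most $n^4$ factors.

Divide the level sizes into the classes $\{2\}$ and $[3\cdot2^i,3\cdot2^{i+1})$,
$i\ge0$. There are at most $2\ell$ nonempty classes. By \eqref{hyp}, some
class $[q_*,2q_*)$ with $3\le q_*\le q$ has
\[
m\ge n\min\{q^{1/2},n^{1/3}\}\,\ell^{C-2}
\]
factors. Call it the main class. For every other class with at least
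$3n\ell^{C_0}$ factors, take a design from Corollary~\ref{cnear}. Let $F_1$
be their juxtaposition. Its coincidence numbers are within $O(\ell)$ of their
mean. There remain $d\le n\ell^{C_0+2}$ factors outside the main class. Let
$T^*$ be the matrix described after Lemma~\ref{lopt}, for the full list of
level sizes.

If $q^{1/2}\le n^{1/3}$, then $d\le m^2/(nq_*\ell^{C_0})$ when $C$ is large.
Apply Theorem~\ref{treal} to the main class and these $d$ factors, with
$T=T^*-\Lambda(F_1)$.

Otherwise, let $F_2$ be the design given by Theorem~\ref{tarc} for these $d$
factors, and put $T=T^*-\Lambda(F_1)-\Lambda(F_2)$. Its off-diagonal entries
fall below their mean by at most $n^{1/3}\ell^{C_1}+O(\ell)$. When $C$ is
large, this is at most $m/(n\ell^{C_0})$. Apply Theorem~\ref{treal} to the
main class alone.

In both cases the juxtaposed design has coincidence matrix $T^*$. Its parts
use different level sizes, so it has no fully aliased columns.
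\end{proof}

\begin{proof}[Proof of Theorem \ref{tchi}]
As in the preceding proof, subtract $m_0$ from $m_i$ as long as $m_i>n^4$.
This preserves all the hypotheses. For $m_i$ columns with $q_i$ levels, $\bl$
is an integer exactly when $n-1$ divides $m_i(q_i-1)$. For two levels,
$m_1-\bl=m_1n/\{2(n-1)\}$. So (a) follows from Corollary~\ref{cnear} and
Lemma~\ref{lopt}.

For (b), let $\nu_i=2$ if $q_i=2$ and $\nu_i=1$ otherwise. The integers
$a_i=\nu_iq_i/g$ have greatest common divisor one. Let
$a_*=\max a_i\le2q_l/g$. Partition the complete graph on the runs into
$N=(n-1)/\delta$ spanning subgraphs that are regular of degree $\delta$,
where $\delta=1$ for even $n$ and $\delta=2$ for odd $n$. The vector $w$ with
coordinates $m_i(n/q_i-1)/(\nu_i\delta)$ is integral.

There are integer vectors $V_0=0,V_1,\ldots,V_N=w$ with
\[
a'V_k=\lfloor ka'w/N\rfloor,\qquad\|V_k-kw/N\|_\infty=O(a_*).
\]
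To find $V_k$, round the coordinates of $kw/N$ one at a time, keeping the
error in the inner product with $a$ at most $a_*$. The remaining defect is an
integer of size at most $a_*+1$. Modulo $a_*$ it is a sum of fewer than $a_*$
of the $a_i$, with repetition, because they generate $\mathbb Z/a_*\mathbb Z$.
So it is an integer combination of the $a_i$ with coefficients $O(a_*)$.

Let $T^{(i)}$ equal $\nu_i(V_k-V_{k-1})_i$ on the edges of the $k$th
subgraph. It has row sums $m_i(n/q_i-1)$, and its off-diagonal entries are
within $O(a_*)$ of their mean. Theorem~\ref{treal} realizes it with $m_i$
columns of level size $q_i$. In the juxtaposed design,
$\omega_{xy}=g\,a'(V_k-V_{k-1})$ on the $k$th subgraph, and these numbers lie
in a set of two consecutive multiples of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlow}]
Let $X_j$ be the indicator matrices of the $p$-level columns in the first
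group, and let $J$ be the all-ones matrix. The matrix
$G=\sum_j(pX_jX_j'-J)$ is positive semidefinite with zero row sums. Its
diagonal entries equal $e=(p-1)\lceil n^{2/3}/(p-1)\rceil$, and its rank is
at most $e$. Hence $\|G\|_F^2\ge n^2e$. Also $G\circ G\circ G$ is positive
semidefinite. Therefore
\begin{equation}\label{mom}
\frac1n\sum_{x\ne y}G_{xy}=-e,\qquad
\frac1n\sum_{x\ne y}G_{xy}^2\ge e(n-e),\qquad
\frac1n\sum_{x\ne y}G_{xy}^3\ge-e^3.
\end{equation}
If the whole design is nearly equidistant, then the coincidence numbers of
these columns are at most $\bl+1$. By \eqref{mean}, for $x\ne y$,
\[
G_{xy}\le t:=\frac p{2p+1}\,n^{1/3}+p.
\]
Let $b=n^{1/3}$ and sum the nonnegative quantities $(t-G_{xy})(G_{xy}+b)^2$.
Since $t<2b$, \eqref{mom} gives
\[
0\le(n-1)tb^2+(b^2-2tb)e-(2b-t)e(n-e)+e^3
=\Big(-\frac1{2p+1}+o(1)\Big)n^2,
\]
a contradiction.
\end{proof}

For the statement about fixed $q$ in Section~\ref{s4}, form $G$ from all
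columns of a nearly equidistant $F(n,q^m)$, where $e=(q-1)m\le n/2$. Its
off-diagonal entries differ by at most $q$ and have mean $-e/(n-1)$, so they
are at most $q+1$ in absolute value. The second relation in \eqref{mom} then
gives $e\le2(q+1)^2$.

\end{document}
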